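\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=small, format=hang, labelfont=bf]{caption}
\usepackage{hyperref}

\newcommand{\bd}{\partial}
\newcommand{\bbox}{\operatorname{box}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\title{A Short Proof of the Tight Bound for Beacon-Based Coverage\\ in Simple Rectilinear Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Shin and Vigneron proved that every simple rectilinear polygon with $n\geq 6$ vertices
is covered by $\lfloor \frac n6\rfloor$ beacons at reflex vertices, and that this number cannot be
lowered. We give short, self-contained proofs of both statements.
For the upper bound, we show that beacons cover the polygon as soon as each vertical cut
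is rectangularly visible from one of them, and we find such beacons by splitting a tree.
No general position is assumed.
For the lower bound, we use a periodic corridor with a marked point at every third turn,
in which no beacon attracts two marked points.
\end{abstract}

\section{Introduction} \label{sec:intro}

A \emph{beacon} is a fixed point $b$ of a polygon $P$ that pulls point objects towards itself.
An object travels straight towards $b$ whenever it can do so within $P$.
When an edge is in the way, the object slides along it for as long as this brings it closer to $b$.
If an object released at $p$ arrives at $b$, then $b$ \emph{attracts} $p$.
A set of beacons \emph{covers} $P$ if each point of $P$ is attracted by one of them.

The model is due to Biro et al.~\cite{biro,bgikm,bikm}.
A beacon attracts every point that it sees, so coverage is a relaxation of art gallery guarding,
for which the tight bound in simple rectilinear polygons with $n$ vertices is
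$\lfloor \frac n4\rfloor$~\cite{kkk,orourke}.
Biro et al.~\cite{bgikm} placed the corresponding number of beacons between
$\lfloor\frac{n+4}{8}\rfloor$ and $\lfloor \frac n4\rfloor$.
The main theorem of Bae, Shin and Vigneron~\cite[Theorem~2]{bsv} determines it to be
$\lfloor \frac n6\rfloor$.\footnote{A later version of that paper is~\cite{bsvj}.
Our comparisons refer to the text of~\cite{bsv}.}
They also studied beacon-based routing, for which Shermer~\cite{shermer} then found the
tight bound $\lfloor\frac{n-4}{3}\rfloor$.

The proof of Bae et al.\ is the only earlier proof of the coverage theorem that we know of.
Its upper bound rests on a description of the polygons that one beacon can cover, and on a recursion
that cuts the polygon in two. Attraction within a piece may be lost when the pieces are glued together,
so a long case analysis is needed to find a usable cut.
Its lower bound follows a greedy placement of beacons along a spiral with exponentially
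growing edges.

\paragraph{Our results.}
We reprove the coverage theorem in full, including the placement at reflex vertices
and the degenerate polygons whose treatment is deferred in~\cite{bsv}.

The main new step, in Section~\ref{sec:watch}, replaces attraction by a visibility condition:
it is enough that each vertical cut lies, together with some beacon, in an axis-parallel rectangle
contained in $P$. Unlike attraction, this condition survives gluing.
In Section~\ref{sec:coverage} we may therefore split the tree of vertical cuts wherever the
count allows. Only one family of trees cannot be split, and for it we give the beacons explicitly.
The same section contains the lower bound, which needs no induction and
uses integer coordinates of size $O(n)$.

Several ingredients come from earlier work.
The tree of cuts is a standard tool~\cite{ghks,gm}.
Shermer~\cite{shermer} applied it to beacon routing, together with bounding boxes and the
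monotonicity of attraction paths. His lemmas on attraction between neighboring
rectangles are the closest precursors of our Lemma~\ref{lem:watch}.
Choosing a split by a residue goes back at least to O'Rourke~\cite{orourke},
and is done modulo $3$ in~\cite{bsv}.
Our corridor exploits the same effect as the spiral of~\cite{bsv}:
a beacon behind a reflex vertex may pull an object to the wrong side of that vertex.

\section{Preliminaries} \label{sec:pre}

Throughout, $P$ is a closed simple polygon with $n$ vertices whose edges are horizontal or vertical.
We write $r$ for the number of its \emph{reflex} vertices, those with interior angle $270^\circ$,
and assume $r\geq1$. Summing the angles gives $n=2r+4$, and hence
$\lfloor \frac n6\rfloor=\lceil \frac r3\rceil$.
The coordinates of a point $p$ are $x(p)$ and $y(p)$.

An object that is blocked at a reflex vertex may have two edges to slide along.
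Our proofs are valid however such ties are resolved.
The following holds for a straight move and for a slide along an axis-parallel edge,
and thus for the whole path of an object.

\begin{observation} \label{obs:monotone}
Each coordinate of an object moves monotonically towards the same coordinate of the beacon,
and never passes it.
\end{observation}

The \emph{cut} at a reflex vertex is the closed segment that extends its vertical edge through the
interior of $P$ up to the next point of $\bd P$. Distinct cuts are disjoint.
We write $x(c)$ for the $x$-coordinate of a cut $c$, and $I(c)$ for its interval of $y$-coordinates.
The cuts divide $P$ into closed rectangles, called \emph{cells}.
The \emph{floor} and the \emph{ceiling} of a cell lie in $\bd P$, while its left and right sides
consist of cuts and parts of $\bd P$.
Each cut separates $P$, so the cells are the nodes of a tree $T$ whose edges are the cuts.

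We call $P$ \emph{generic} if no two of its vertical edges are collinear.
In this case each cut joins a reflex vertex, where it makes angles of $90^\circ$ and $180^\circ$
with $\bd P$, to an inner point of a horizontal edge, which we call its \emph{foot}.
This gives the following.

\begin{observation} \label{obs:generic}
If $P$ is generic, then $T$ has $r$ edges.
Of the two cells at a cut, one is strictly shorter than the other in the vertical direction.
The cut is a whole side of the shorter cell, and its foot is a corner of both cells.
\end{observation}

\section{Watching the Cuts} \label{sec:watch}

Let $\bbox(X)$ be the smallest axis-parallel rectangle, possibly degenerate, that contains a set $X$.
We say that a point $b$ \emph{watches} $X$ if $\bbox(X\cup\{b\})\subseteq P$.
Then $b$ sees, and so attracts, every point of this box.
Any point of a cell watches that cell, and a point that watches a cell watches all its cuts.

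\begin{lemma} \label{lem:watch}
If every cut of $P$ is watched by some beacon, then the beacons cover $P$.
\end{lemma}
\begin{proof}
Let $p\in P$. We may assume that $p$ lies on no cut, so in particular it is not a reflex vertex.
Let $R$ be its cell. Choose a cut $c$ of $R$ that minimizes the distance from $y(p)$ to $I(c)$ and,
subject to this, is longest. Let $b$ be a beacon that watches $c$, and let $K=\bbox(c\cup\{b\})$.
If $b\in R$ we are done, so let $b\notin R$. By symmetry, $c$ is on the right side of $R$.

Suppose that $x(b)<x(c)$. As $K$ cannot cross the floor or the ceiling of $R$,
the beacon lies strictly to the left of $R$. So $K$ crosses the left side of $R$ within a cut $c'$
with $I(c')\supseteq I(c)$. By the choice of $c$, these intervals are equal.
Thus $c'$ is an equally valid choice and is also watched by $b$.
We replace $c$ by $c'$ and reflect the picture.

We may therefore assume that $x(b)\geq x(c)$ and, by symmetry, that $y(b)\leq y(p)$.
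The object released at $p$ moves through $R$, possibly sliding along the floor,
until it is at a point $q$ of the right side of $R$, where $y(b)\leq y(q)\leq y(p)$.
If $q\in K$, it goes straight on to $b$.
Otherwise $q$ lies above $K$; let $t$ be the first point of $K$ below $q$.
No cut meets $qt\setminus\{t\}$, since its interval would be closer to $y(p)$ than $I(c)$ is.
Hence $qt\setminus\{t\}$ lies in $\bd P$ and contains no reflex vertex.
The object moves down along it to $t$, and from there straight to $b$.
\end{proof}

\section{Beacon-Based Coverage} \label{sec:coverage}

We now prove the theorem of Bae, Shin and Vigneron.

\begin{theorem} \label{thm:covering}
Every simple rectilinear polygon with $n\geq 6$ vertices, $r$ of them reflex, is covered by at most
$\lfloor \frac n6\rfloor=\lceil \frac r3\rceil$ beacons placed at reflex vertices.
For every $r\geq 1$, some such polygon cannot be covered by fewer beacons, wherever they are placed.
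\end{theorem}

The second statement is Lemma~\ref{lem:lower}, which exhibits $\lceil \frac r3\rceil$ points that
need one beacon each. The first follows from Lemma~\ref{lem:watch} and Lemma~\ref{lem:upper},
which finds $\lceil \frac r3\rceil$ reflex vertices that watch all the cuts.

\subsection{Proof of the lower bound} \label{subsec:lower}

Consider the two-way infinite path $\dots p_0p_1p_2\dots$ with $p_1=(0,0)$ whose steps
$p_{i+1}-p_i$ have period six and, for $i=1,\dots,6$, are
\[ (3,0),\quad (0,16),\quad (3,0),\quad (0,-20),\quad (-100,0),\quad (0,-20). \]
Let $W$ be the corridor of all points within $L_\infty$-distance $1$ of this path
(Figure~\ref{fig:lower}), and let $P_r\subset W$ be defined in the same way from the subpath
$p_0\dots p_{r+1}$. Nonconsecutive segments of the path are at $L_\infty$-distance at least $3$.
So $P_r$ is a simple rectilinear polygon, with one reflex vertex for each of the turns $p_1,\dots,p_r$.

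\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=1.2mm,y=1.2mm]
\draw[black!15,line width=2.4mm,line join=miter]
 (97,32)--(97,40)--(100,40)--(100,20)--(0,20)--(0,0)--(3,0)--(3,16)--(6,16)--(6,-4)--(-14,-4);
\draw[black!45,line width=2.4mm,line join=miter] (3,8)--(3,16)--(7,16);
\draw[black!45,line width=2.4mm,line join=miter] (50,20)--(100,20)--(100,41);
\draw[dashed] (0,0)--(40,40) node[right] {$y=x$};
\draw[very thick] (2,8)--(4,8);
\draw[very thick] (50,19)--(50,21);
\draw[very thin] (4,8)--(13,6) node[right] {$G$};
\node[below] at (50,19) {$G'$};
\fill (0,0) circle (1.6pt);    \node[left]  at (-1,0)   {$p_1$};
\fill (6,16) circle (1.6pt);   \node[right] at (7,16)   {$p_4$};
\fill (100,40) circle (1.6pt); \node[right] at (101,40) {$p_{-2}$};
\end{tikzpicture}
\caption{The corridor $W$ near $p_1$. A path from $p_1$ that meets a gate and never moves left or down
ends in one of the two dark regions. A beacon in either region pulls $p_1$ into the other arm.}
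\label{fig:lower}
\end{figure}

\begin{lemma} \label{lem:lower}
At least $\lceil \frac r3\rceil$ beacons are needed to cover $P_r$.
\end{lemma}
\begin{proof}
For each $j\equiv 2 \pmod 3$, call the cross-section of $W$ at the midpoint of $p_jp_{j+1}$ a \emph{gate}.
The gates separate the $\lceil \frac r3\rceil$ points $p_i$ with $i\equiv1\pmod 3$ and $1\leq i\leq r$
from one another. It suffices to show that if a beacon $b$ attracts such a point,
then the path of the object meets neither of the two neighboring gates.

The translation $p_i\mapsto p_{i+6}$ and the half-turn $p_i\mapsto p_{5-i}$ about $(3,8)$
preserve $W$ and its gates. After moving $P_r$ by these symmetries, we may assume that the point is $p_1$.
Removing the square $Q=[-1,1]^2$ leaves two arms of the corridor.
The gate $G=[2,4]\times\{8\}$ is in the arm attached to the right side of $Q$, and
the gate $G'=\{50\}\times[19,21]$ is in the arm attached to its top.

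Suppose that the path meets $G$ or $G'$. By Observation~\ref{obs:monotone}, it never moves left or down.
So it cannot return to $Q$, and it stays in the first arm that it enters.
If it meets $G$, then it ends in $[2,7]\times[8,17]$, because the corridor next turns down.
But then $y(b)>x(b)$, so the object leaves $Q$ through the top and cannot meet $G$.
If it meets $G'$, then it ends in $[50,101]\times[19,41]$, because the corridor next turns left.
But then $x(b)>y(b)$, so the object leaves $Q$ through the right side and cannot meet $G'$.
\end{proof}

\subsection{Proof of the upper bound} \label{subsec:upper}

The \emph{size} of a tree is its number of edges, and all congruences are modulo $3$.
A tree \emph{splits} if it is the union of two edge-disjoint subtrees of positive sizes,
at least one of which is divisible by $3$.

\begin{lemma} \label{lem:tree}
Let $S$ be a tree of size $m\geq4$ that does not split. Then $S$ consists of a tree $S'$ with $k\geq1$
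nodes of degree three, $k+2$ leaves and no other nodes, together with one extra edge attached to each
leaf of $S'$. In particular, $m=3k+3$.
\end{lemma}
\begin{proof}
Let $u$ be a node of $S$ that is not a leaf. A \emph{branch} at $u$ is an edge at $u$ together with
everything beyond that edge. No nonempty proper set of the branches at $u$ has total size $\equiv0$.
A branch of size $\equiv 1$ is a single edge, since otherwise the part beyond its first edge
could be split off. So each branch is a single edge or has size $\equiv2$.
If $u$ has degree at least three, then these two kinds cannot both occur, so any three branches have
total size $\equiv 0$. Hence $u$ has degree exactly three and, as $m\geq 4$, is adjacent to no leaf.
If $u$ has degree two, then one of its branches has size $\equiv 2$. Adding the other edge at $u$
gives a subtree of size $\equiv0$, which must be all of $S$. Hence $u$ is adjacent to a leaf.

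As $m\geq4$, the other neighbor of a node of degree two has degree three.
Deleting the leaves of $S$ therefore gives $S'$, and $m=(2k+1)+(k+2)$.
\end{proof}

For these trees we use the geometry of the cells. Figure~\ref{fig:upper} shows an example.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=8mm,y=6mm]
\draw[thick,fill=black!8]
 (0,0)--(6,0)--(6,2.5)--(5,2.5)--(5,1.5)--(2,1.5)--(2,3)--(8,3)--(8,5)--(7,5)--(7,4)--(4,4)
 --(4,7)--(6.5,7)--(6.5,6)--(7.5,6)--(7.5,8)--(-3,8)--(-3,4.5)--(-2,4.5)--(-2,6)--(0,6)--cycle;
\draw[dashed] (5,0)--(5,1.5) (2,0)--(2,1.5) (2,3)--(2,8) (7,3)--(7,4) (4,3)--(4,4)
 (4,7)--(4,8) (6.5,7)--(6.5,8) (-2,6)--(-2,8) (0,6)--(0,8);
\fill (2,3) circle (2.5pt); \fill (4,7) circle (2.5pt); \fill (2,1.5) circle (2.5pt);
\node at (1,4) {root}; \node at (3,5.5) {$F$}; \node at (-1,7) {$L$};
\node at (5.25,7.5) {$L'$}; \node at (5.5,3.5) {$N$}; \node at (3.5,0.75) {$M$};
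\end{tikzpicture}
\caption{Lemma~\ref{lem:special} with $k=2$. The beacon $v(F)$ watches the tip $N$, and the tips
$L$, $L'$ and $M$ are dark. The vertex $v(L')$ watches both $L$ and $L'$.}
\label{fig:upper}
\end{figure}

\begin{lemma} \label{lem:special}
Let $P$ be generic, and let $S$ be a subtree of $T$ of the form given in Lemma~\ref{lem:tree}.
Then $k+1$ reflex vertices suffice to watch all the cuts in $S$.
\end{lemma}
\begin{proof}
Call the nodes of degree three in $S'$ \emph{forks}, and the leaves of $S'$ \emph{tips}.
Root $S'$ at its tallest cell, breaking ties arbitrarily.
We use Observation~\ref{obs:generic} repeatedly.
If a fork is shorter than its parent, then the cut between them fills one side of the fork.
Its other two cuts must share the opposite side, one with its foot on the ceiling and one with its
foot on the floor. So both its children are shorter than it is.
It follows that along any path descending from the root, the cells get shorter and proceed in one
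horizontal direction.

For a cell $R$ of $S'$ other than the root, let $v(R)$ be the reflex vertex of the cut between $R$ and
its parent. Call $R$ \emph{upper} if the foot of this cut is on its ceiling, and \emph{lower} otherwise.
An upper cell $R$ has its ceiling level with that of its parent, and $v(R)$ is a bottom corner of $R$.
The symmetric statement holds for lower cells.
Each nonroot fork has one child of each type.

Place a beacon at $v(F)$ for every nonroot fork $F$. These beacons watch all cuts between two forks.
Every other cut in $S$ belongs to a tip, so it remains to watch the tips.
Call a tip \emph{dark} if none of these beacons watches it.

We claim that a dark nonroot tip $L$ has the same type as all its nonroot ancestors.
Suppose, say, that $L$ is upper and has a lower ancestor, and let $F$ be the nearest one.
The cells from $F$ to $L$ form a row with level ceilings, none is shorter than $L$,
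and $v(F)$ is a top corner of $F$. So $v(F)$ watches $L$, which proves the claim.
Consequently, the subtree of each child of the root contains at most one dark tip.

If the root is a tip, then we have placed $k$ beacons, and one of them lies in the root.
At most one tip $L$ is dark, and we add $v(L)$.

If the root is a fork, then we have placed $k-1$ beacons, and at most three tips are dark.
Adding $v(L)$ for each dark tip $L$ finishes the proof unless there are exactly three.
In that case two of them, $L$ and $L'$, have the same type, say upper, and we may assume that $L'$ is
not taller than $L$. They descend from two upper children of the root, which use its two top corners.
Hence the cells from $L$ through the root to $L'$ form a row with level ceilings.
Let $R$ be the first cell on the path from the root to $L'$ that is not taller than $L$.
No cell between $L$ and $R$ is shorter than $L$, and $v(R)$ is not below the floor of $L$.
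So $v(R)$ watches $L$. Since $L$ is dark, $R$ is not a fork, and thus $R=L'$.
Now $v(L')$ watches both $L$ and $L'$, and one more vertex watches the third dark tip.
\end{proof}

\begin{lemma} \label{lem:upper}
In any simple rectilinear polygon $P$ with $r\geq1$ reflex vertices,
$\lceil \frac r3\rceil$ reflex vertices suffice to watch all the cuts.
\end{lemma}
\begin{proof}
First let $P$ be generic. We show by induction on $m\geq 1$ that $\lceil \frac m3\rceil$ reflex vertices
suffice to watch the cuts in any subtree $S$ of $T$ of size $m$. Taking $S=T$ then gives the lemma.
If $m\leq3$, then some cut in $S$ shares a cell with each of the others, and its reflex vertex watches
them all. If $S$ splits into subtrees of sizes $m_1\equiv0$ and $m_2$, then we apply induction to both,
using $\lceil \frac{m_1}3\rceil+\lceil \frac{m_2}3\rceil=\lceil \frac m3\rceil$ vertices.
Otherwise, $k+1=\frac m3$ vertices suffice by Lemmas~\ref{lem:tree} and~\ref{lem:special}.

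For arbitrary $P$, shift each vertical edge horizontally by at most a small $\varepsilon>0$ to obtain
a generic polygon $P_\varepsilon$, and identify its vertices with those of $P$.
No interval $I(c)$ shrinks, because the horizontal edges whose levels are interior to $I(c)$
have positive distance from $c$.
The generic case gives a map $v\mapsto b(v)$ on the reflex vertices, with at most
$\lceil \frac r3\rceil$ values, such that $b(v)$ watches the cut at $v$ in $P_\varepsilon$.
There are finitely many maps, so one of them works for a sequence $\varepsilon\to0$.
Since $P$ is closed, a limit of boxes contained in $P_\varepsilon$ is contained in $P$.
Hence $b(v)$ watches the cut at $v$ in $P$ as well.
\end{proof}

By Lemma~\ref{lem:watch}, beacons at these vertices cover $P$, and Theorem~\ref{thm:covering} is proved.

\section{Concluding Remarks} \label{sec:conclusion}

The upper bound refers to the motion of objects only in Lemma~\ref{lem:watch}.
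The proof of that lemma is local, and applies equally to rectilinear polygons with holes.
Any bound on the number of points needed to watch the cuts of such a polygon is therefore
a bound for beacon-based coverage. The cells no longer form a tree in that setting, and we do not know
whether this approach still gives the tight bound.

\end{document}
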